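\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\extd}{\mathrm{d}}
\newcommand{\eps}{\epsilon}
\newcommand{\tens}{\otimes}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Tr}{\mathrm{Tr}}

\begin{document}

\title{A Short Derivation of the Riemannian Geometry of the Fuzzy Sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a one-page proof of the theorem of Lira-Torres and Majid that every metric $g$ on the fuzzy sphere with its 3D calculus has exactly one quantum Levi-Civita connection with constant coefficients, and that its scalar curvature is $\frac12(\Tr(g^2)-\frac12\Tr(g)^2)/\det(g)$. The connection is encoded in a $3\times3$ matrix $\gamma$ obeying $\gamma-\Tr(\gamma)\id=2g$. The Levi-Civita conditions make the scalar curvature linear in $\gamma$, equal to $\Tr(g\gamma)/(4\det(g))$. The proof uses no Koszul formula, does not diagonalise the metric and does not evaluate the Ricci tensor.
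\end{abstract}

\maketitle

\section{Introduction}

Fixing the value of the Casimir in $U(su_2)$ gives the fuzzy sphere $\C_\lambda[S^2]$. Beggs and Majid \cite[Example~1.46]{BegMa} equipped it with a three-dimensional calculus whose quantum metrics are the invertible real symmetric $3\times3$ matrices $g$. Lira-Torres and Majid \cite{LirMa} then proved that each $g$ has exactly one quantum Levi-Civita connection (QLC) with constant coefficients, that this is $*$-preserving, and that its Christoffel symbols and scalar curvature are
\[ \Gamma_{ijk}=2\eps_{ikm}g_{mj}+\Tr(g)\eps_{ijk},\qquad S=\frac{\Tr(g^2)-\frac12\Tr(g)^2}{2\det(g)}.\]
Their theorem has since been the input for work on black holes \cite{ArgMa}, the Dirac operator \cite{LirMa2}, quantum geodesics \cite{BegMa2} and Kaluza--Klein theory \cite{LiuMa}. Our purpose is to give a simpler proof of it, in every signature.

The original proof first finds the braiding of a general bimodule connection. It then writes $\Gamma_{ijk}=\eps_{ikm}\gamma_{mj}$, a substitution that we keep, and states the solution of a linear system for the nine entries of $\gamma$. The longest part is the curvature. The solution is inserted into the Riemann tensor, this is contracted twice, and the resulting expression in $g$, $g^{-1}$ and $g^{-2}$ is reduced by passing to eigenvalues.

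Other routes can be assembled from earlier work. For matrix algebras, Mourad \cite{Mou} and Madore, Masson and Mourad \cite{MMM} used the flip of a central basis as the braiding, as we shall. The resemblance to invariant geometry on a Lie group is noted in \cite{MMM,Haj}, and a noncommutative Koszul formula is proved in \cite{BGL}. The shortest such route that we know is to transfer the problem to $SU_2$ and repeat Milnor's calculation \cite[Section~4]{Mil}. One chooses an orthonormal frame that diagonalises the bracket, applies the Koszul formula, computes the principal Ricci curvatures and adds them, with a further adjustment for indefinite metrics. One can instead derive and then specialise the general Ricci formula for a Lie group, as in \cite[Lemma~1.1]{ConRos} or \cite{DerGal}.

We avoid these steps by applying the two Levi-Civita conditions to $S$ \emph{before} inserting their solution. Metric compatibility shows that the part of $S$ quadratic in $\Gamma$ sees only the antisymmetric part of one of its factors. Vanishing torsion says that this antisymmetric part is $\eps$. So $S$ is linear in $\Gamma$, and Cramer's rule evaluates it in one line. The cancellation is classical in origin, being a constant-frame version of the one behind the `$\Gamma\Gamma$' form of the Einstein--Hilbert action, and what we contribute is its use to shorten this proof. As for the linear system, a contraction with $\eps$ turns it into a matrix equation that is solved by taking its trace.

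Section~\ref{secpre} recalls the definitions. The whole proof is in Section~\ref{secqlc}, with the connection in Proposition~\ref{QLC} and the curvature in Proposition~\ref{propS}. Section~\ref{secrem} shows by an example that the hypothesis of constant coefficients cannot be dropped.

\section{Preliminaries}\label{secpre}

Our conventions are those of \cite{BegMa,LirMa}. Let $(\Omega,\extd)$ be a differential calculus on a $*$-algebra $A$. In particular, $\Omega^1$ is spanned by the elements $a\,\extd b$, and $\extd$ commutes with $*$. Tensor products are over $A$. A \emph{connection} is a linear map $\nabla:\Omega^1\to\Omega^1\tens\Omega^1$ with $\nabla(a\omega)=\extd a\tens\omega+a\nabla\omega$. It is a \emph{bimodule connection} if
\[ \nabla(\omega b)=(\nabla\omega)b+\sigma(\omega\tens\extd b)\]
for a bimodule endomorphism $\sigma$ of $\Omega^1\tens\Omega^1$, called the braiding. There is at most one such $\sigma$, since the elements $\omega\tens\extd b$ span. A \emph{QLC} for a metric $g\in\Omega^1\tens\Omega^1$ is a bimodule connection for which both
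\[ T_\nabla=\wedge\nabla-\extd,\qquad \nabla g=(\nabla\tens\id)g+(\sigma\tens\id)(\id\tens\nabla)g\]
vanish. It is \emph{$*$-preserving} if $\sigma\circ\dagger\circ\nabla=\nabla\circ *$, where $\dagger(\omega\tens\eta)=\eta^*\tens\omega^*$.

Given the inverse metric $(\ ,\ )$ and a lift $\iota:\Omega^2\to\Omega^1\tens\Omega^1$, the curvatures are
\begin{gather*}
R_\nabla=(\extd\tens\id-\id\wedge\nabla)\nabla,\\
{\rm Ricci}=((\ ,\ )\tens\id)(\id\tens\iota\tens\id)(\id\tens R_\nabla)g,\qquad S=(\ ,\ ){\rm Ricci}.
\end{gather*}

\subsection{The fuzzy sphere and its metrics}

Indices run over $1,2,3$ and are summed when repeated. The algebra $A=\C_\lambda[S^2]$ has self-adjoint generators $x_i$ with
\[ [x_i,x_j]=2\imath\lambda_p\eps_{ijk}x_k,\qquad x_ix_i=1-\lambda_p^2.\]
Here $\lambda_p$ is real and, as is implicit in \cite{LirMa}, different from $0,\pm1$. The calculus of \cite[Example~1.46]{BegMa} is the Grassmann algebra over $A$ on three self-adjoint $1$-forms $s^i$ commuting with $A$, with
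\[ \extd x_i=\eps_{ijk}x_js^k,\qquad \extd s^i=-\tfrac12\eps_{ijk}s^j\wedge s^k.\]
It obeys the spanning axiom because, as noted in \cite{LirMa}, the relations give $x_i\extd x_i=2\imath\lambda_px_ks^k$ and $\eps_{lim}(\extd x_i)x_m=(1-\lambda_p^2)s^l-x_lx_ks^k$.

A \emph{metric} is $g=g_{ij}s^i\tens s^j$ for an invertible real symmetric matrix, also denoted $g$. Its inverse is $(s^i,s^j)=g^{ij}$. The lift is $\iota(s^m\wedge s^n)=\frac12(s^m\tens s^n-s^n\tens s^m)$.

We need two identities from linear algebra,
\begin{equation}\label{eps}
\eps_{ljk}\eps_{ikm}=\delta_{lm}\delta_{ji}-\delta_{li}\delta_{jm},\qquad
\tfrac12\eps_{jin}\eps_{mab}\,g^{ia}g^{nb}=\frac{g_{jm}}{\det(g)}.
\end{equation}
The second is Cramer's rule, its left side being the $(j,m)$ cofactor of $g^{-1}$.

\section{QLC and curvature on the fuzzy sphere}\label{secqlc}

A connection has \emph{constant coefficients} if
\[ \nabla s^i=-\tfrac12\Gamma^i{}_{jk}\,s^j\tens s^k,\qquad \Gamma^i{}_{jk}\in\C.\]
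Any choice of these numbers defines a connection. We put $\Gamma_{ijk}=g_{ia}\Gamma^a{}_{jk}$ and $\Gamma^i{}_j{}^n=\Gamma^i{}_{jk}g^{kn}$. The indices of $\eps$ are never raised or lowered.

\subsection{The connection}

\begin{proposition}\label{QLC}
Every metric $g$ has exactly one QLC with constant coefficients. It is $*$-preserving and is given by
\[ \Gamma_{ijk}=\eps_{ikm}\gamma_{mj},\qquad \gamma=2g-\Tr(g)\id,\]
that is, by $\Gamma_{ijk}=2\eps_{ikm}g_{mj}+\Tr(g)\eps_{ijk}$.
\end{proposition}

\begin{proof}
Let $\nabla$ have constant coefficients. The basis is central, so $\sigma(s^i\tens s^j)=s^j\tens s^i$ defines a bimodule map. As $\nabla s^i$ is also central,
\[ \nabla(as^ib)=\nabla(ab\,s^i)=\nabla(as^i)b+a\,\extd b\tens s^i=\nabla(as^i)b+\sigma(as^i\tens\extd b).\]
So $\nabla$ is a bimodule connection with braiding $\sigma$. The definitions now read
\[ \nabla g=-\tfrac12(\Gamma_{kji}+\Gamma_{ijk})\,s^j\tens s^i\tens s^k,\qquad
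T_\nabla s^i=-\tfrac12(\Gamma^i{}_{jk}-\eps_{ijk})\,s^j\wedge s^k.\]
Since $T_\nabla$ is left $A$-linear, $\nabla$ is a QLC if and only if
\begin{align}
&\Gamma_{ijk}\ \text{ is antisymmetric in } i,k,\tag{M}\label{M}\\
&\Gamma^i{}_{jk}-\eps_{ijk}\ \text{ is symmetric in } j,k.\tag{T}\label{T}
\end{align}

Condition \eqref{M} says that $\Gamma_{ijk}=\eps_{ikm}\gamma_{mj}$ for a unique complex matrix $\gamma$. Condition \eqref{T} says that $\eps_{ljk}\Gamma^i{}_{jk}=2\delta_{li}$, or equivalently $\eps_{ljk}\Gamma_{ijk}=2g_{li}$. By the first identity in \eqref{eps}, this is
\[ \gamma-\Tr(\gamma)\id=2g.\]
Taking the trace gives $\Tr(\gamma)=-\Tr(g)$ and hence $\gamma=2g-\Tr(g)\id$. Conversely, this matrix has trace $-\Tr(g)$ and so solves the equation.

Finally, $\sigma\circ\dagger$ sends $a\,s^j\tens s^k$ to $a^*s^j\tens s^k$. As $\Gamma$ is real and $\extd$ commutes with $*$, it therefore sends $\nabla(as^i)$ to $\nabla(a^*s^i)$.
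\end{proof}

\subsection{Scalar curvature}

\begin{proposition}\label{propS}
The connection of Proposition~\ref{QLC} has scalar curvature
\[ S=\frac{\Tr(g\gamma)}{4\det(g)}=\frac{\Tr(g^2)-\frac12\Tr(g)^2}{2\det(g)}.\]
\end{proposition}

\begin{proof}
For constant coefficients, the definition of $R_\nabla$ reads
\[ R_\nabla s^i=\tfrac14\big(\eps_{jmn}\Gamma^i{}_{jk}-\Gamma^i{}_{mj}\Gamma^j{}_{nk}\big)\,s^m\wedge s^n\tens s^k.\]
To form $S$, we antisymmetrise the coefficient in $m,n$ with weight $\frac12$, set $m=i$ and contract with $g^{nk}$. This gives
\[ 8S=2\eps_{jin}\Gamma^i{}_j{}^n-\Gamma^i{}_{ij}\Gamma^j{}_n{}^n+\Gamma^j{}_{ni}\Gamma^i{}_j{}^n,\]
where we have exchanged the names $i,j$ in the last term.

The middle term vanishes, because $\Gamma^i{}_{ij}=\Gamma^i{}_{ji}=g^{ia}\Gamma_{aji}=0$ by \eqref{T} and then \eqref{M}. In the last term, $\Gamma^i{}_j{}^n$ is antisymmetric in $i,n$ by \eqref{M}, so \eqref{T} lets us replace $\Gamma^j{}_{ni}$ by $\eps_{jni}=-\eps_{jin}$. The last term thus cancels half of the first. By the second identity in \eqref{eps}, what remains is
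\[ 8S=\eps_{jin}\Gamma^i{}_j{}^n=\eps_{jin}\,g^{ia}g^{nb}\,\eps_{abm}\gamma_{mj}=\frac{2\,g_{jm}\gamma_{mj}}{\det(g)}.\]
This is the claim, as $\Tr(g\gamma)=2\Tr(g^2)-\Tr(g)^2$.
\end{proof}

This completes the proof of the theorem. As a check, the round metric $g=\id$ has $\gamma=-\id$, so that $\Gamma_{ijk}=\eps_{ijk}$ and $S=-\frac34$, the values found in \cite{LirMa}.

\section{Concluding remarks}\label{secrem}

The generators $x_i$ do not occur in Section~\ref{secqlc}, which explains why the answer is independent of $\lambda_p$. Reality of $g$ was used only for the $*$-property. The remaining assertions therefore hold for every invertible complex symmetric $g$, including those that are not diagonalisable.

We end by observing that uniqueness fails among all QLCs. The example uses the familiar freedom to vary the braiding in an inner calculus \cite[Chap.~8]{BegMa}. Let $g$ be diagonal, so that $\Gamma_{ijk}=0$ unless $i,j,k$ are distinct. Define a connection $\nabla'$ by
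\[ \nabla's^1=\nabla s^1,\qquad \nabla's^2=\nabla s^2,\qquad \nabla's^3=\nabla s^3+\frac{x_3}{\imath\lambda_p}\,s^3\tens s^3.\]
We have $\extd a=(2\imath\lambda_p)^{-1}[x_k,a]s^k$, since both sides are derivations and agree on generators. It follows that $\nabla'(s^ia)-(\nabla's^i)a=\sigma'(s^i\tens\extd a)$, where $\sigma'$ is the flip on the basis except that $\sigma'(s^3\tens s^3)=-s^3\tens s^3$. So $\nabla'$ is a bimodule connection, and it is torsion free because $s^3\wedge s^3=0$. In $\nabla'g$, the terms containing $\Gamma$ have distinct indices and so still sum to zero, while the two terms containing $x_3$ cancel because of the sign in $\sigma'$. Thus $\nabla'$ is a second QLC for $g$, and the restriction to constant coefficients in \cite{LirMa} is necessary.

\end{document}
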